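\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\inj}[1]{\lVert #1\rVert_{\mathrm{inj}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A convexity approach to the injective norm of random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

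\begin{abstract}
We give a short proof of the bounds of Dartois and McKenna on the injective norm of deterministic and random tensors. Evaluate a tensor on uniformly random unit vectors, and condition on their components along a maximizer: only the leading monomial survives. Jensen's inequality for a power then gives the real, complex and symmetric deterministic bounds at once. Jensen's inequality for an exponential gives a single closed-form estimate that contains the bounds for asymmetric and symmetric random tensors, in both asymptotic regimes and with the same constants and rates. Random tensors of bounded rank are treated by Cauchy--Schwarz. The proofs need no symmetric projectors, Wick formula, sums over set partitions or Stirling asymptotics.
\end{abstract}

\maketitle

\smallskip
\noindent\emph{Keywords and phrases:} Injective norm, Random tensors, Jensen's inequality, Spherical caps

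\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note aims to derive the main results of Dartois and McKenna \cite{DM26} from one elementary observation. Those authors bound the injective norm of a tensor by the high moments of its overlap with a random rank-one tensor, and then estimate these moments for several random models. We show that, among tensors of a given injective norm, rank-one tensors minimize the mean of \emph{every} convex function of the overlap. The proof takes a few lines, and the deterministic inequalities of \cite{DM26} are the case of even powers. The freedom to use an exponential instead removes most of the computation from the applications. We first fix the models, then describe the results and the earlier work on which we draw.

\subsection{Problem set-up and models}
Throughout, $\K$ is $\R$ or $\C$, and $\ip{x,y}=\sum_j\bar x_jy_j$. The injective norm of $T\in\K^{d_1}\otimes\cdots\otimes\K^{d_p}$ is
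\[
\inj{T}=\max\bigl\{|\ip{T,x_1\otimes\cdots\otimes x_p}| : x_i\in\K^{d_i},\ \|x_i\|_2=1\bigr\}.
\]
The following definition and models are those of \cite{DM26}.

\begin{definition}
A $\K$-valued random variable $Z$ is \emph{$\K$-rigidly sub-Gaussian}, or \emph{rigid} for short, if its law is invariant under multiplication by scalars of modulus one in $\K$ and, for all integers $k\ge1$,
\[
\E Z^{2k}\le(2k-1)!!\,(\E Z^2)^k\quad(\K=\R),\qquad \E|Z|^{2k}\le k!\,(\E|Z|^2)^k\quad(\K=\C).
\]
\end{definition}

\noindent{\bf Model $A_\K$.} The entries of $T\in\bigotimes_{i=1}^p\K^{d_i}$ are i.i.d.\ and rigid, with variance $(d_1\cdots d_p)^{-1/p}$.

\smallskip
\noindent{\bf Model $S_\C$.} The entries of $B\in\Sym_p(\C^d)$ are independent apart from the symmetry constraint. An entry in which each index $j$ occurs $a_j$ times has the law of $\binom{p}{\mathbf a}^{-1/2}\gamma$, where $\gamma$ is rigid with variance $1/d$.

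\smallskip
\noindent{\bf Model $\widetilde S_\C$.} The tensor $B$ is the orthogonal projection onto $\Sym_p(\C^d)$ of a tensor $T\in(\C^d)^{\otimes p}$ from Model $A_\C$.

\smallskip
\noindent{\bf Model $B_\C$.} Here $T=\sum_{s=1}^Rx_1^{(s)}\otimes\cdots\otimes x_p^{(s)}$, where the $pR$ vectors $x_i^{(s)}\in\C^d$ are independent, each with i.i.d.\ rigid entries of variance $1/d$.

\subsection{Results}
The statements we prove can be summarized as follows.

\begin{theorem}[Informal main theorems]
The deterministic inequalities of \cite{DM26} (Theorem \ref{thm:det}) and its bounds for Model $A_\K$ (Theorem \ref{thm:asym}) and Models $S_\C$, $\widetilde S_\C$ (Theorem \ref{thm:sym}) all follow from one conditional Jensen inequality (Lemma \ref{lem:convex}). The limit for Model $B_\C$ holds with an explicit rate (Theorem \ref{thm:rank}).
\end{theorem}

These four results correspond to Theorems 2.1, 3.1, 4.2 and 5.3 of \cite{DM26}, with the same constants and correction terms. One finite-size formula in the last of them is printed there with a factor missing, and we prove it with the factor restored (Remark \ref{rem:misprint}). No result of \cite{DM26} is used in our proofs.

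\subsection{Context}
For the role of the injective norm in quantum information and spin glasses we refer to \cite{AS17,DM24,DM26}. Here we record where the ideas used below have appeared before.

\medskip
\noindent{\bf Maxima and moments.}
Barvinok \cite{Bar02} bounded the maximum of a function on a group orbit by its $L^{2k}$ norm, using tensor powers. His Corollary 3.1 is the analogue of \eqref{eq:c} for real forms, with the same binomial coefficient. In his Remark 2.6 he finds the extremal matrix coefficients of a representation by averaging over conjugations, which fix the maximizer. Lemma \ref{lem:convex} applies this classical symmetrization principle to a product of spheres. Averaging over phases to isolate a coefficient is also the usual proof of Cauchy's estimates.

\medskip
\noindent{\bf Neighborhoods of the maximizer.}
Kozhasov and Tonelli-Cueto \cite{KT22} bound norms of random tensors through the measure of a ball around the maximizer, on which a Lipschitz estimate keeps the function large. Net arguments \cite{AS17} are the discrete counterpart. We use the exact mean of the function near the maximizer in place of a Lipschitz estimate.

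\medskip
\noindent{\bf PAC-Bayesian arguments.}
Bounding a supremum by an exponential average is the basis of the PAC-Bayesian method. Aden-Ali \cite{Ade25} applied it to injective norms, exploiting the fact that Gaussian smoothing leaves a multilinear form unchanged. Mourtada \cite{Mou22} used it with spherical caps for sample covariance matrices. Proposition \ref{prop:master} belongs to this family of arguments, although it needs no entropy.

\subsection*{Organization of the paper}
Section \ref{sec:det} contains the convexity lemma and the deterministic bounds. Sections \ref{sec:asym}, \ref{sec:sym} and \ref{sec:rank} treat the asymmetric, symmetric and bounded-rank models. Appendix \ref{app:banach} recalls a proof of Banach's theorem on symmetric tensors, which \cite{DM26} also uses, and Appendix \ref{app:comparison} compares the two approaches.

\subsection*{Notations}
We put $\beta=1$ if $\K=\R$ and $\beta=2$ if $\K=\C$. The symmetric tensors in $(\C^d)^{\otimes p}$ form the space $\Sym_p(\C^d)$. For a vector $\mathbf a$ of nonnegative integers with sum $|\mathbf a|=k$, we write $\binom{k}{\mathbf a}=k!/\prod_ja_j!$ and $x^{\mathbf a}=\prod_jx_j^{a_j}$. The operator and Hilbert--Schmidt norms of a matrix are $\|\cdot\|_{\mathrm{op}}$ and $\|\cdot\|_{\mathrm{HS}}$.

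\section{Deterministic upper bound}\label{sec:det}

We begin with the central result of \cite{DM26}.

\begin{theorem}\label{thm:det}
Let $k,p\ge1$ be integers. Let $u_1,\ldots,u_p$ be independent and uniform on the unit spheres of $\K^{d_1},\ldots,\K^{d_p}$.
\begin{enumerate}
\item[a.] If $\K=\R$, every $T\in\bigotimes_{i=1}^p\R^{d_i}$ satisfies
\begin{equation}\label{eq:a}
\inj{T}^{2k}\le\Biggl(\prod_{i=1}^p\frac{2^k\,\Gamma(\frac{d_i}2+k)}{(2k-1)!!\,\Gamma(\frac{d_i}2)}\Biggr)\E_u\ip{T,u_1\otimes\cdots\otimes u_p}^{2k}.
\end{equation}
\item[b.] If $\K=\C$, every $T\in\bigotimes_{i=1}^p\C^{d_i}$ satisfies
\begin{equation}\label{eq:b}
\inj{T}^{2k}\le\Biggl(\prod_{i=1}^p\binom{d_i+k-1}{k}\Biggr)\E_u|\ip{T,u_1\otimes\cdots\otimes u_p}|^{2k}.
\end{equation}
\item[c.] If $u$ is uniform on the unit sphere of $\C^d$, every $T\in\Sym_p(\C^d)$ satisfies
\begin{equation}\label{eq:c}
\inj{T}^{2k}\le\binom{d+pk-1}{pk}\E_u|\ip{T,u^{\otimes p}}|^{2k}.
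\end{equation}
\end{enumerate}
\end{theorem}

To treat the three cases together, we attach to $T$ a polynomial $f$ in $r$ vector variables, homogeneous of degree $m$ in each:
\[
\begin{array}{lll}
\text{asymmetric setting (a, b):}& f(x)=\ip{T,x_1\otimes\cdots\otimes x_p},& r=p,\ m=1;\\[3pt]
\text{symmetric setting (c):}& f(x)=\ip{T,x_1^{\otimes p}},& r=1,\ m=p,\ d_1=d,\ \K=\C.
\end{array}
\]
The maximum of $|f|$ over unit vectors is $\inj{T}$. In the symmetric setting this is Banach's theorem (Appendix \ref{app:banach}). Write $u=(u_1,\ldots,u_r)$, let $\xi_i$ be the first coordinate of $u_i$, and set
\[
\zeta=(\xi_1\cdots\xi_r)^m.
\]

\begin{lemma}\label{lem:convex}
In both settings, every convex function $\Phi:\K\to\R$ satisfies
\[
\E_u\,\Phi\bigl(\inj{T}\,\zeta\bigr)\le\E_u\,\Phi\bigl(f(u)\bigr).
\]
\end{lemma}

\begin{proof}
Take unit vectors $x_1,\ldots,x_r$ maximizing $|f|$, and multiply $x_1$ by a unit scalar so that $f(x)=\inj{T}$. The law of each $u_i$ is invariant under linear isometries, so we may assume that each $x_i$ is the first basis vector. Then
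\[
f(u)=\inj{T}\,\zeta+\bigl(\text{monomials containing a coordinate other than }\xi_1,\ldots,\xi_r\bigr).
\]
Suppose such a coordinate occurs in a monomial with exponent $\ell\ge1$; when $\K=\R$ we have $\ell=1$. Multiplying that coordinate by $e^{\mathrm i\pi/\ell}\in\K$ changes the sign of the monomial, fixes $\zeta$, and preserves the law of $u$. Hence $\E[f(u)\mid\zeta]=\inj{T}\,\zeta$, and Jensen's inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
With $\Phi(z)=|z|^{2k}$, the lemma reads
\[
\inj{T}^{2k}\prod_{i=1}^r\E|\xi_i|^{2mk}\le\E_u|f(u)|^{2k}.
\]
The variable $|\xi_i|^2$ has the law $\mathrm{Beta}(\frac\beta2,\frac{\beta(d_i-1)}2)$, read as the constant $1$ if $d_i=1$. Its moments are
\[
\E|\xi_i|^{2n}=\frac{(2n-1)!!\,\Gamma(\frac{d_i}2)}{2^n\,\Gamma(\frac{d_i}2+n)}\quad(\K=\R),\qquad
\E|\xi_i|^{2n}=\binom{d_i+n-1}{n}^{-1}\quad(\K=\C).
\]
Taking $n=mk$ gives \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c}.
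\end{proof}

\begin{remark}
For $T=e_1\otimes\cdots\otimes e_1$ we have $f(u)=\zeta$, so all three constants are optimal. The proof also shows what goes wrong for real symmetric tensors, where the analogous inequality is false \cite[Remark 2.4]{DM26}: no real scalar changes the sign of a squared coordinate.
\end{remark}

\section{Application: Asymmetric tensors}\label{sec:asym}

For $\alpha>0$ and $\eta=(\eta_1,\ldots,\eta_p)\in(0,\infty)^p$ with $\eta_1=1$, define
\[
\psi_p^\C(\alpha;\eta)=\Biggl[\frac1{e\alpha}\prod_{i=1}^p\eta_i^{-1/p}\,(1+\alpha\eta_i)\Bigl(1+\frac1{\alpha\eta_i}\Bigr)^{\alpha\eta_i}\Biggr]^{1/2},\qquad
\psi_p^\R(\alpha;\eta)=\psi_p^\C(\alpha/2;\eta).
\]
These are the functions of \cite[Section 3]{DM26}. We omit $\eta$ when all $\eta_i$ equal $1$.

\begin{theorem}\label{thm:asym}
Let $T$ be drawn from Model $A_\K$.
\begin{itemize}
\item Fix $d_1=\cdots=d_p=d\ge2$ and $\varepsilon>0$. For all large $p$,
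\begin{equation}\label{eq:asym-p}
\frac{\E\inj{T}}{\sqrt{p\log p}}\le\sqrt{\frac{d-1}d}\,\Bigl(1+\Bigl(\frac12+\varepsilon\Bigr)\frac{\log\log p}{\log p}\Bigr).
\end{equation}
In particular, the upper limit of the left side is at most $\sqrt{(d-1)/d}$.
\item Fix $p\ge2$ and $\eta$, and let $d_i=\lfloor\eta_id_1\rfloor$. Then
\begin{equation}\label{eq:asym-d}
\limsup_{d_1\to\infty}\E\inj{T}\le\inf_{\alpha>0}\psi_p^\K(\alpha;\eta).
\end{equation}
When all $\eta_i$ equal $1$, there is a unique minimizer $\alpha_0^\K(p)$. The number $\alpha_0^\C(p)$ is the only positive root of $\alpha\log(1+1/\alpha)=1/p$, and $\alpha_0^\R(p)=2\alpha_0^\C(p)$. The minimum is at most $\sqrt{p\log p}\,(1+o(1))$ as $p\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition $d\ge2$, here and in Theorem \ref{thm:sym}, is implicit in \cite{DM26}. For $d=1$ the expected norm lies in $(0,1]$, so the normalized upper limits are trivially zero and the finite-$p$ inequalities cannot hold.
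\end{remark}

We prepare the proof with a lemma and a proposition, both of which will serve again in Section \ref{sec:sym}.

\begin{lemma}\label{lem:mgf}
If $Z$ is a finite linear combination of independent $\K$-rigidly sub-Gaussian variables, then $\E e^{\lambda\Re Z}\le e^{\lambda^2\E|Z|^2/(2\beta)}$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Both sides factor over the summands, so we may assume that $Z$ is rigid. Expand $e^{\lambda Z}$ in the real case and $e^{\lambda Z/2}e^{\lambda\bar Z/2}$ in the complex case. By invariance, the left side equals
\[
\sum_{k\ge0}\frac{\lambda^{2k}\,\E Z^{2k}}{(2k)!}\qquad\text{or}\qquad\sum_{k\ge0}\frac{\lambda^{2k}\,\E|Z|^{2k}}{4^k(k!)^2},
\]
respectively. The moment assumptions give the claim term by term.
\end{proof}

\begin{proposition}\label{prop:master}
In either setting of Section \ref{sec:det}, let $T$ be a random tensor such that
\begin{equation}\label{eq:subg}
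\E_T\,e^{\lambda\Re f(x)}\le e^{\lambda^2\sigma^2/(2\beta)}\quad\text{for all $\lambda>0$ and all unit vectors $x_1,\ldots,x_r$.}
\end{equation}
Then, for all $\alpha_1,\ldots,\alpha_r>0$ and $0<\delta\le1$,
\begin{equation}\label{eq:master}
\bigl(\E\inj{T}\bigr)^2\le\sigma^2(1+\delta)\Biggl(\prod_{i=1}^r(1+\alpha_i)^m\Biggr)\Biggl[\sum_{i=1}^r(d_i-1)\log\Bigl(1+\frac1{\alpha_i}\Bigr)+\frac2\beta\log\frac{4d_1\cdots d_r}{\sqrt\delta}\Biggr].
\end{equation}
\end{proposition}

\begin{proof}
Define $t>0$ by $t^{-2}=(1+\delta)\prod_i(1+\alpha_i)^m$, and let $\kappa=\P(\Re\zeta\ge t)$. Lemma \ref{lem:convex} with $\Phi(z)=e^{\lambda\Re z}$ gives
\[
\kappa\,e^{\lambda t\inj{T}}\le\E_u\,e^{\lambda\Re f(u)}.
\]
Average over $T$, using Jensen's inequality on the left and \eqref{eq:subg} on the right. This gives $\lambda t\,\E\inj{T}\le\log(1/\kappa)+\lambda^2\sigma^2/(2\beta)$, and the best choice of $\lambda$ yields
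\begin{equation}\label{eq:kappa}
\bigl(\E\inj{T}\bigr)^2\le\frac{\sigma^2}{t^2}\cdot\frac2\beta\log\frac1\kappa.
\end{equation}

It remains to bound $\kappa$ from below. The first coordinate $\xi$ of a uniform unit vector in $\K^d$ satisfies
\begin{equation}\label{eq:cap}
\P(|\xi|^2\ge1-y)\ge d^{-1}y^{\beta(d-1)/2},\qquad0<y<1.
\end{equation}
This is trivial for $d=1$. Over $\C$, the probability is exactly $y^{d-1}$. Over $\R$, let $v_d$ be the volume of the unit ball of $\R^d$. The event consists of two caps, each projecting onto a $(d-1)$-dimensional ball of radius $\sqrt y$, so its area is at least $2v_{d-1}y^{(d-1)/2}$. The whole sphere has area $dv_d\le2dv_{d-1}$, which proves \eqref{eq:cap}.

The phase $\omega=\zeta/|\zeta|$ is a uniform unit scalar independent of the $|\xi_i|$. The event $\Re\omega\ge(1+\delta)^{-1/2}$ has probability $1/2$ over $\R$ and $\arctan(\sqrt\delta)/\pi$ over $\C$, hence at least $\sqrt\delta/4$. If it occurs and $|\xi_i|^2\ge1/(1+\alpha_i)$ for all $i$, then $\Re\zeta\ge t$. Therefore
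\[
\kappa\ge\frac{\sqrt\delta}4\prod_{i=1}^r\frac1{d_i}\Bigl(1+\frac1{\alpha_i}\Bigr)^{-\beta(d_i-1)/2},
\]
and \eqref{eq:kappa} becomes \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
At unit vectors, $f(x)$ is a linear combination of the conjugated entries of $T$, with variance $\sigma^2=(d_1\cdots d_r)^{-1/r}$. By Lemma \ref{lem:mgf}, the bound \eqref{eq:master} applies. We keep the letters $r$ and $m$, using only $rm=p$, so that \eqref{eq:large-p} and \eqref{eq:large-d} below also cover the symmetric setting.

\medskip
\noindent{\it I. Fixed $d$ and $p\to\infty$.}
Take $\alpha_i=1/(p\log p)$ and $\delta=1/\log p$. The factor before the square bracket in \eqref{eq:master} is $d^{-1}(1+O(1/\log p))$, and the bracket equals
\[
r(d-1)(\log p+\log\log p)+\beta^{-1}\log\log p+O_d(r).
\]
Taking square roots,
\begin{equation}\label{eq:large-p}
\frac{\E\inj{T}}{\sqrt{r\log p}}\le\sqrt{\frac{d-1}d}\,\Biggl(1+\Bigl(\frac12+\frac1{2\beta r(d-1)}\Bigr)\frac{\log\log p}{\log p}+O_d\Bigl(\frac1{\log p}\Bigr)\Biggr).
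\end{equation}
With $r=p$, this implies \eqref{eq:asym-p}.

\medskip
\noindent{\it II. Fixed $p$ and $d_1\to\infty$.}
Take $\alpha_i=\alpha\eta_i$, and let $d_1\to\infty$ and then $\delta\to0$ in \eqref{eq:master}. We obtain
\begin{equation}\label{eq:large-d}
\limsup_{d_1\to\infty}\bigl(\E\inj{T}\bigr)^2\le L\prod_{i=1}^r\eta_i^{-1/r}(1+\alpha\eta_i)^m,\qquad L=\sum_{i=1}^r\eta_i\log\Bigl(1+\frac1{\alpha\eta_i}\Bigr).
\end{equation}
For $r=p$ and $m=1$, the inequality $\alpha L\le e^{\alpha L-1}$ bounds the right side by $\psi_p^\C(\alpha;\eta)^2$. Since $\psi_p^\R$ and $\psi_p^\C$ have the same infimum, \eqref{eq:asym-d} follows for both fields.

When all $\eta_i$ equal $1$,
\[
\alpha\,\frac{\mathrm d}{\mathrm d\alpha}\log\bigl(\psi_p^\C(\alpha)^2\bigr)=p\,\alpha\log(1+1/\alpha)-1.
\]
By strict concavity of the logarithm, $\alpha\log(1+1/\alpha)$ increases strictly from $0$ to $1$. This identifies the unique minimizer. Finally, at $\alpha=1/(p\log p)$ we have $(1+\alpha)^p\to1$ and $(1+1/\alpha)^{p\alpha}\to e$, so $\psi_p^\C(\alpha)^2=(1+o(1))\,p\log p$.
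\end{proof}

\begin{remark}
The law of $T$ entered only through \eqref{eq:subg}. The theorem therefore holds for any random tensor satisfying \eqref{eq:subg} with the same $\sigma$, even if its entries are dependent or not symmetrically distributed.
\end{remark}

\section{Application: Symmetric tensors}\label{sec:sym}

The symmetric models require no new estimate. Following \cite{DM26}, let
\[
\varphi_p(\alpha)=p^{-p/2}e^{-1/2}\,\alpha^{-(\alpha+1)/2}(p+\alpha)^{(p+\alpha)/2}.
\]

\begin{theorem}\label{thm:sym}
Let $B$ be drawn from Model $S_\C$ or Model $\widetilde S_\C$.
\begin{itemize}
\item Fix $d\ge2$ and $\varepsilon>0$. For all large $p$,
\[
\frac{\E\inj{B}}{\sqrt{\log p}}\le\sqrt{\frac{d-1}d}\,\Bigl(1+(1+\varepsilon)\,\frac{2d-1}{4d-4}\cdot\frac{\log\log p}{\log p}\Bigr).
\]
In particular, the upper limit of the left side is at most $\sqrt{(d-1)/d}$.
\item For fixed $p$,
\[
\limsup_{d\to\infty}\E\inj{B}\le\inf_{\alpha>0}\varphi_p(\alpha).
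\]
For $p\ge2$ there is a unique minimizer, namely $p\,\alpha_0^\C(p)$. The minimum is at most $\sqrt{\log p}\,(1+o(1))$ as $p\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $x$ be a unit vector. In Model $\widetilde S_\C$ we have $f(x)=\ip{B,x^{\otimes p}}=\ip{T,x^{\otimes p}}$. In Model $S_\C$ we have $f(x)=\sum_{|\mathbf a|=p}\binom p{\mathbf a}^{1/2}\bar\gamma_{\mathbf a}x^{\mathbf a}$, with independent copies $\gamma_{\mathbf a}$ of $\gamma$. In both cases $f(x)$ is a linear combination of independent rigid variables, with variance $\|x\|_2^{2p}/d=1/d$. Hence \eqref{eq:large-p} and \eqref{eq:large-d} hold for $B$, with $r=1$, $m=p$ and $\beta=2$.

The first claim follows from \eqref{eq:large-p}, because $\frac12+\frac1{4(d-1)}=\frac{2d-1}{4d-4}$. In \eqref{eq:large-d} we now have $L=\log(1+1/\alpha)$, and the bound is
\[
(1+\alpha)^pL\le(1+\alpha)^p\,\frac{e^{p\alpha L-1}}{p\alpha}=\varphi_p(p\alpha)^2=\frac{\psi_p^\C(\alpha)^2}p.
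\]
This proves the upper limit. The last equality reduces the remaining claims to Theorem \ref{thm:asym}.
\end{proof}

\section{Application: Bounded-rank tensors}\label{sec:rank}

In Model $B_\C$, the $R$ vectors in each tensor factor are nearly orthonormal when $d$ is large. This alone determines the limit of the norm.

\begin{theorem}\label{thm:rank}
Let $T$ be drawn from Model $B_\C$. For all integers $d,k\ge1$,
\begin{equation}\label{eq:rank-finite}
\E\inj{T}\le\frac1{d^{p/2}}\Biggl(\binom{d+k-1}k^p(k!)^2\sum_{\mathbf a\in\N^R,\,|\mathbf a|=k}\ \prod_{s=1}^R(a_s!)^{p-2}\Biggr)^{1/(2k)}.
\end{equation}
If $p\ge2$, then also
\begin{equation}\label{eq:rank-rate}
\bigl(1-d^{-1/2}\bigr)^p\le\E\inj{T}\le\bigl(1+Rd^{-1/2}\bigr)^{p/2}.
\end{equation}
In particular, $\lim_{d\to\infty}\E\inj{T}=1$ for fixed $p\ge2$ and $R$.
\end{theorem}

\begin{remark}\label{rem:misprint}
In the statement of \cite[Theorem 5.3]{DM26}, the bound \eqref{eq:rank-finite} appears without the binomial coefficient, although that factor is present in the proof given there. It cannot be dropped: for fixed $k$ the right side would tend to $0$ as $d\to\infty$, while the left side tends to $1$. The condition $p\ge2$ is also necessary, since for $p=1$ the limit is $\sqrt R$.
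\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
{\it I. The limit.}
Let $X_i$ be the $d\times R$ matrix with columns $x_i^{(1)},\ldots,x_i^{(R)}$. For unit vectors $y_1,\ldots,y_p$,
\[
|\ip{T,y_1\otimes\cdots\otimes y_p}|\le\sum_{s=1}^R\prod_{i=1}^p|(X_i^*y_i)_s|\le\prod_{i=1}^p\|X_i^*y_i\|_2\le\prod_{i=1}^p\|X_i\|_{\mathrm{op}}.
\]
The middle step uses Cauchy--Schwarz on two factors and $\|\cdot\|_\infty\le\|\cdot\|_2$ on the others. The entries of $X_i$ are independent and centered, with variance $1/d$ and fourth absolute moment at most $2/d^2$. Thus every entry of $X_i^*X_i-I$ has mean square at most $1/d$, and
\[
\E\|X_i\|_{\mathrm{op}}^2\le1+\E\|X_i^*X_i-I\|_{\mathrm{HS}}\le1+Rd^{-1/2}.
\]
Independence of the $X_i$ gives the upper bound in \eqref{eq:rank-rate}.

The summands of $T$ are independent and centered. Conditioning on the first and applying Jensen's inequality, we get $\E\inj{T}\ge\prod_i\E\|x_i^{(1)}\|_2$. Since $\|x\|_2\ge1-\bigl|\|x\|_2^2-1\bigr|$, the same mean square estimate shows that each factor is at least $1-d^{-1/2}$.

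\medskip
\noindent{\it II. The moment bound.}
For independent circularly symmetric variables $Z_s$, multiplying the multinomial expansion of $(\sum_sZ_s)^k$ by its conjugate gives
\begin{equation}\label{eq:multinomial}
\E\Bigl|\sum_sZ_s\Bigr|^{2k}=\sum_{|\mathbf a|=k}\binom k{\mathbf a}^2\prod_s\E|Z_s|^{2a_s}.
\end{equation}
Apply this first to the $d$ terms of $\ip{x_i^{(s)},y}$, where $y$ is a unit vector. Rigidity gives, for every $k$,
\[
\E|\ip{x_i^{(s)},y}|^{2k}\le\frac{k!}{d^k}\sum_{|\mathbf a|=k}\binom k{\mathbf a}|y^{\mathbf a}|^2=\frac{k!}{d^k}.
\]
Apply it next to $Z_s=\prod_i\ip{x_i^{(s)},y_i}$, for which $\E|Z_s|^{2a}\le(a!/d^a)^p$. We find
\[
\E_T|\ip{T,y_1\otimes\cdots\otimes y_p}|^{2k}\le\frac{(k!)^2}{d^{pk}}\sum_{|\mathbf a|=k}\prod_{s=1}^R(a_s!)^{p-2}.
\]
Averaging \eqref{eq:b} over $T$ and using $\E\inj{T}\le(\E\inj{T}^{2k})^{1/(2k)}$ proves \eqref{eq:rank-finite}.
\end{proof}

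\appendix

\section{Banach's theorem}\label{app:banach}

Banach's theorem \cite{Ban38} states that $\inj{B}=\max_{\|x\|_2=1}|\ip{B,x^{\otimes p}}|$ for every $B\in\Sym_p(\C^d)$. For completeness we include a version of the standard proof by the parallelogram law; see \cite{BS71,PST07}.

\begin{proof}
Assume $\inj{B}=1$, and let $M$ be the compact set of tuples of unit vectors at which the norm is attained. Choose an $\R$-linear functional $h:\C^d\to\R$ that is nonzero on every vector of some tuple in $M$. Let $(x_1,\ldots,x_p)$ maximize $\prod_i|h(x_i)|$ over $M$, with signs chosen so that all $h(x_i)>0$. We claim that the $x_i$ coincide.

If not, by symmetry we may assume $x_1\ne x_2$. Put $v=x_1+x_2$ and $w=x_1-x_2$, so that $0<\|v\|_2<2$, and let $q(y)=\ip{B,y\otimes y\otimes x_3\otimes\cdots\otimes x_p}$. Polarization gives
\[
4=|q(v)-q(w)|\le|q(v)|+\|w\|_2^2\le\|v\|_2^2+\|w\|_2^2=4.
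\]
Hence $z=v/\|v\|_2$ satisfies $(z,z,x_3,\ldots,x_p)\in M$. But $h(z)^2>\frac14(h(x_1)+h(x_2))^2\ge h(x_1)h(x_2)$, which contradicts maximality.
\end{proof}

\section{Comparison with prior proofs}\label{app:comparison}

\subsection{Deterministic bounds}
In \cite{DM26}, the two complex inequalities are proved by passing to $T^{\otimes k}$ and identifying a spherical average with a symmetric projector through Wick's formula. The real inequality has a separate proof, by induction on $p$ with Gaussian vectors. Lemma \ref{lem:convex} replaces these three arguments with one conditional expectation. It also explains the constants: they are the reciprocal moments of a rank-one tensor.

\subsection{Asymmetric and symmetric models}
Working with moments leads in \cite{DM26} to a comparison with Gaussian tensors through sums over set partitions. It is followed by Stirling asymptotics for each of three models in each of two regimes, and by expansions of the Lambert function. An exponential factors over independent entries, so no Gaussian comparison is needed here. The six asymptotic computations become two substitutions in \eqref{eq:master}.

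At finite $d$ and $p$, the closed form \eqref{eq:master} can be somewhat weaker than the moment bound for Model $A_\C$ that is optimized numerically in \cite[Appendix C]{DM26}. That bound remains available: it follows from \eqref{eq:b} and the first application of \eqref{eq:multinomial}, made to the entries of $T$.

\subsection{Bounded rank}
The upper limit in \cite{DM26} is extracted from \eqref{eq:rank-finite} by estimating a sum of products of factorials over a simplex. The direct argument for \eqref{eq:rank-rate} avoids that sum and gives a rate. It uses only four moments of the entries, and it allows $R=o(\sqrt d)$.

\end{document}
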